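\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nC}{{\mathbb C}}
\newcommand{\nR}{{\mathbb R}}
\newcommand{\nF}{{\mathbb F}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\iu}{{\mathrm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ran}{ran}
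\DeclareMathOperator{\cran}{\overline{ran}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Nevanlinna kernels of Pontryagin spaces]{On the reproducing kernel of a Pontryagin space \\ of vector valued holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'{C}urgus and Dijksma characterized the Pontryagin spaces of vector polynomials whose reproducing kernel is a Nevanlinna kernel. We obtain such a characterization for spaces of holomorphic functions with values in $\nC^d$ or in a separable Hilbert space, with no invertibility or Fredholm assumption on the kernel. An index formula describes what happens when the conditions fail. For polynomials it suffices that zeros can be divided out at one point. We show that this is false for entire functions, and we find the missing condition.
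\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Omega\subseteq\nC$ be a domain which is symmetric with respect to the real axis, for instance $\Omega=\nC$. Let $(\fB,[\,\cdot\,,\cdot\,])$ be a nonzero Pontryagin space, of finite or infinite dimension, whose elements are $d\times1$ vector functions holomorphic on $\Omega$. We suppose that the evaluations $E_\lambda f=f(\lambda)$ are continuous, so that $\fB$ has a reproducing kernel $K(z,w)$. Following \cite{CD}, we call $K$ a {\em Nevanlinna kernel} if
\begin{equation}\label{eqNev}
(z-w^*)K(z,w)=M(z)N(w)^*-N(z)M(w)^*,\qquad z,w\in\Omega,
\end{equation}
for some holomorphic $d\times d$ matrix functions $M(z)$ and $N(z)$ such that
\begin{equation}\label{eqrank}
\rank\bigl[M(\lambda)\ \ N(\lambda)\bigr]=d
\end{equation}
for at least one $\lambda\in\Omega$. The kernel is {\em full} if the pair can be chosen so that \eqref{eqrank} holds throughout $\Omega$.

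Let $S$ be the operator of multiplication by $z$ on $\dom S=\{f\in\fB: zf\in\fB\}$. One always has $\ran(S-\lambda)\subseteq\ker E_\lambda$. We call $\lambda\in\Omega$ a {\em division point} if
\[
\ran(S-\lambda)=\ker E_\lambda ,
\]
that is, if $f/(z-\lambda)\in\fB$ whenever $f\in\fB$ and $f(\lambda)=0$. Finally, put
\[
l=\sup\{\rank E_\lambda:\lambda\in\Omega\}.
\]
Our main result, whose proof is completed in Section~\ref{s5}, reads as follows.

\begin{theorem}\label{tmain}
The reproducing kernel of $\fB$ is a Nevanlinna kernel if and only if
\begin{enumerate}[{\rm (A)}]
\item $S$ is symmetric in $\fB$, and
\item each of the closed half-planes $\im z\geq0$ and $\im z\leq0$ contains a division point.
\end{enumerate}
In this case the division points are the points $\lambda$ with $\rank E_\lambda=l$. Some pair in \eqref{eqNev} satisfies \eqref{eqrank} at all of these points, and no pair satisfies it at any other point. In particular, the kernel is full if and only if every point of $\Omega$ is a division point.
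\end{theorem}

For spaces of polynomials this is the theorem of \'{C}urgus and Dijksma \cite[Theorem~1.1]{CD}. There $M$ and $N$ are polynomials, and one division point, real or not, is enough. Both features are recovered in Corollary~\ref{cpol}. The sequels \cite{CD2,CD3} also concern finite dimensional spaces.

In infinite dimensions the problem goes back to de~Branges \cite[Theorem~23]{dB}, who treated Hilbert spaces of scalar entire functions. The corresponding Pontryagin spaces were treated by Kaltenb\"ack and Woracek \cite[Theorem~5.3]{KW}. For vector functions the closest results known to us are those of Alpay \cite[Theorem~4.1]{A}, see also \cite[Theorem~10.1]{ACSS}, and, for Hilbert spaces, of Dym and Sarkar \cite[Theorem~7.1]{DS}. They rely on the invertibility of $K(\alpha,\alpha)$ and $K(\alpha^*,\alpha^*)$ for some $\alpha$. This is a restriction even when $l=d$: in \cite[Section~6]{CD} there is a Nevanlinna kernel with $l=d=3$ and $\det K(z,w)\equiv0$. For related work on de~Branges--Pontryagin spaces see \cite{DD}.

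\subsection{}
Theorem~\ref{tmain} rests on two results in which $\nC^d$ may be replaced by any separable Hilbert space $\cE$. The first needs neither (A) nor (B). Let $\sq_+L$ and $\sq_-L$ be the numbers of positive and negative squares of the Hermitian kernel
\[
L(z,w)=-\iu(z-w^*)K(z,w).
\]
Let $\nu_\pm$ be the supremum of the dimensions of the subspaces of $\dom S$ on which $\pm\im[Sf,f]$ is positive definite, and let $n(\lambda)=\codim\ran(S-\lambda)$, $\lambda\in\nC$. All these numbers lie in $\{0,1,\ldots,\infty\}$.

\begin{theorem}\label{tindex}
For every reproducing kernel Pontryagin space of $\cE$-valued holomorphic functions on $\Omega$,
\[
\sq_\pm L=n(\lambda)+\nu_\pm\qquad\text{whenever}\quad\pm\im\lambda>0 .
\]
\end{theorem}

For $\lambda\in\Omega$ we have
\begin{equation}\label{eqn}
n(\lambda)=\rank E_\lambda+\dim\bigl(\ker E_\lambda/\ran(S-\lambda)\bigr),
\end{equation}
and (A) means that $\nu_+=\nu_-=0$. So the theorem counts exactly the additional squares caused by a failure of symmetry or of division. It yields the least number of columns that $M$ and $N$ need in \eqref{eqNev} for an arbitrary space, see Corollary~\ref{cpol}. For symmetric $S$ it reduces to the known relation between the defect numbers and the indices of $S^*/S$, cf.\ \cite[Theorem~2.3]{ACD}.

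The second result is the operator valued form of Theorem~\ref{tmain}. We replace \eqref{eqrank} by
\begin{equation}\label{eqsa}
\ker\bigl[M(\alpha)\ \ N(\alpha)\bigr]=\cran\begin{bmatrix}N(\alpha^*)^*\\-M(\alpha^*)^*\end{bmatrix}.
\end{equation}
The inclusion $\supseteq$ follows from \eqref{eqNev}. Hence for $d\times d$ matrices \eqref{eqsa} says precisely that \eqref{eqrank} holds at $\alpha$ and at $\alpha^*$.

\begin{theorem}\label{top}
Let $\fB$ be a reproducing kernel Pontryagin space of $\cE$-valued holomorphic functions on $\Omega$, and let $\alpha\in\Omega\setminus\nR$. The following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item There are a Hilbert space $\cG$ and holomorphic functions $M$, $N$ on $\Omega$, whose values are bounded operators from $\cG$ to $\cE$, satisfying \eqref{eqNev} and \eqref{eqsa}.
\item $S$ is symmetric, and $\alpha$ and $\alpha^*$ are division points.
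\end{enumerate}
One can take $\dim\cG=l$, and the same pair for all $\alpha$ as in {\rm (b)}.
\end{theorem}

Hilbert spaces of this kind were first studied by de~Branges and Rovnyak \cite{dBR}. The recent characterizations by Mahapatra and Sarkar \cite[Section~3]{MS}, carried over to the disc in \cite{GS}, concern Hilbert spaces for which $K(z,\alpha)$ and $K(z,\alpha^*)$ are Fredholm and $K(\alpha,\alpha)$ and $K(\alpha^*,\alpha^*)$ are invertible. In Theorem~\ref{top} the evaluations need not even have closed range. Example~\ref{exop} shows that surjectivity of $[M\ N]$ can neither replace \eqref{eqsa} nor be added to it. The implication (b)$\Rightarrow$(a) remains true in Krein spaces, but (a)$\Rightarrow$(b) does not, see Example~\ref{exkrein}.

\subsection{}
It is natural to expect that, as for polynomials, (B) can be weakened to the existence of one division point. This is false, already for Hilbert spaces of scalar entire functions of minimal exponential type (Example~\ref{exone}). The next theorem identifies what is missing. We write $\nC_\pm$ for the open upper and lower half-planes.

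\begin{theorem}\label{tone}
Let $\fB$ be a reproducing kernel Pontryagin space of entire $d\times1$ vector functions. Assume that $S$ is symmetric and that there is a division point in $\nC_+$. Then the reproducing kernel is a Nevanlinna kernel if and only if
\begin{enumerate}[{\rm (A)}]\setcounter{enumi}{2}
\item any $l+1$ elements of $\fB$ are linearly dependent on $\nC_-$ over $H^\infty(\nC_-)$.
\end{enumerate}
\end{theorem}

The half-planes can of course be interchanged. For $d=1$, condition (C) says that quotients of nonzero elements of $\fB$ are of bounded type in $\nC_-$. Corollary~\ref{cgrowth} gives a sharp growth condition under which one division point suffices.

\subsection{}
Section~\ref{s2} contains notation and three lemmas. Theorems~\ref{tindex}, \ref{top}, \ref{tmain} and~\ref{tone} are proved, in this order, in Sections~\ref{s3}--\ref{s6}. Section~\ref{s7} contains corollaries and examples. From \cite[Section~4]{CD} we take the idea of reading the pair off the map $\{f,g\}\mapsto g-zf$ on $S^*/S$ and completing it by a block which does not affect the kernel. Canonical subspaces and Forney indices, the other main tools of \cite{CD}, are not used. We use freely the basic theory of Krein and Pontryagin spaces \cite{ADRS,Bo}, of semi-Fredholm operators \cite{Ka} and of Hardy spaces \cite{Du}.

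\section{Notation and basic objects}\label{s2}

\subsection{}
A star denotes complex conjugation or a Hilbert space adjoint, and Hilbert inner products are written $(\,\cdot\,,\cdot\,)$. In a Krein space, $T^+$ is the adjoint and $\cS^\perp$ the orthogonal complement with respect to the indefinite inner product. By $\ind_\pm\cS$ we denote the supremum of the dimensions of the positive, respectively negative, definite subspaces of $\cS$. These numbers do not change when $\cS$ is replaced by its closure. Codimensions are algebraic.

The first lemma belongs to the geometry of two subspaces of a Hilbert space, cf.\ \cite{Ha}.

\begin{lemma}\label{ltwo}
Let $\cX=\cX_+\oplus\cX_-$ be a fundamental decomposition of a Krein space, let $\cS$ be a closed subspace, and let $X:\cS\to\cX_+$ be the restriction to $\cS$ of the projection onto $\cX_+$. There is an $r\in\{0,1,\ldots,\infty\}$ such that
\[
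\ind_-\cS=\dim\ker X+r,\qquad \ind_+\cS^\perp=\dim\ker X^*+r .
\]
If $r<\infty$, then $\ran X$ is closed.
\end{lemma}

\begin{proof}
For a self-adjoint operator $A$ let $\rho(A,\Delta)$ be the rank of its spectral projection for the set $\Delta$. If $0\notin\Delta$, then $\rho(T^*T,\Delta)=\rho(TT^*,\Delta)$ for every bounded $T$, by the polar decomposition. Put $r=\rho(X^*X,(0,\frac12))$. If $r<\infty$, then $0$ is not an accumulation point of the spectrum of $X^*X$, so $\ran X$ is closed.

The Gram operator of the indefinite inner product on $\cS$ is $2X^*X-I$. Hence $\ind_-\cS=\rho(X^*X,[0,\frac12))=\dim\ker X+r$. Let $\cS'$ be the Hilbert space complement of $\cS$, and let $Y:\cS'\to\cX_+$ be the restriction of the projection. Then $XX^*+YY^*=I$, and the fundamental symmetry maps $\cS'$ isometrically onto $\cS^\perp$. Therefore
\[
\ind_+\cS^\perp=\rho\bigl(Y^*Y,(\tfrac12,1]\bigr)=\rho\bigl(YY^*,(\tfrac12,1]\bigr)=\rho\bigl(XX^*,[0,\tfrac12)\bigr)=\dim\ker X^*+r.\qedhere
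\]
\end{proof}

We call a closed subspace {\em almost uniformly positive} ({\em negative}) if it contains a closed uniformly positive (negative) subspace of finite codimension.

\begin{lemma}\label{lclosed}
In a Krein space $(\cX,\la\,\cdot\,,\cdot\,\ra)$ the sum of a closed neutral subspace $\cN$ and an almost uniformly positive or negative subspace $\cD$ is closed.
\end{lemma}

\begin{proof}
Adding a finite dimensional subspace preserves closedness, so we may assume that $|\la u,u\ra|\geq c\|u\|^2$ on $\cD$ with $c>0$. For $u\in\cD$ and $v\in\cN$ we have $\la u,u\ra=\re\la u+v,u-v\ra$, whence $c\|u\|^2\leq\|u+v\|(2\|u\|+\|u+v\|)$. Thus $\|u\|\leq C\|u+v\|$ with a constant $C$, and the sum is closed.
\end{proof}

\subsection{}
Let $\fB$ be a reproducing kernel Pontryagin space of $\cE$-valued holomorphic functions on $\Omega$. It is separable, and $K(\,\cdot\,,w)x=E_w^+x$. Given a fundamental decomposition $\fB=\fB_+\oplus\fB_-$, $\dim\fB_-<\infty$, we write $\cJ$ for the fundamental symmetry, $(f,g)=[\cJ f,g]$, and $f_-$ for the component of $f$ in $\fB_-$.

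If $k\leq l$ is finite, some $k\times k$ determinant $\det[(f_i(z),x_j)]$ with $f_i\in\fB$, $x_j\in\cE$ does not vanish identically. Hence $\rank E_\lambda\geq k$ outside a discrete subset of $\Omega$.

The operator $S$ is closed and has no eigenvalues. We identify it with its graph, and then $S-\lambda$ can be viewed as the bounded injective operator $\{f,g\}\mapsto g-\lambda f$ from $S$ to $\fB$. The stability of the Fredholm index gives:
\begin{equation}\label{eqstab}
\text{if } n(\lambda_0)<\infty,\text{ then } n(\lambda)=n(\lambda_0)\text{ for all $\lambda$ near }\lambda_0 .
\end{equation}

\begin{lemma}\label{lfund}
Let $\Omega_0\subseteq\Omega$ be open and nonempty. There are $w_1,\ldots,w_k\in\Omega_0$, a fundamental decomposition of $\fB$ and a constant $C$ such that $\|f_-\|\leq C\sum_j\|f(w_j)\|$ for all $f\in\fB$. In particular, $\fB_0=\bigcap_j\ker E_{w_j}$ is contained in $\fB_+$.
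\end{lemma}

\begin{proof}
By the identity theorem the functions $K(\,\cdot\,,w)x$ with $w\in\Omega_0$ span a dense subspace. By Pontryagin's lemma this subspace contains a maximal negative definite subspace of $\fB$, which we take as $\fB_-$. The functionals $[\,\cdot\,,g]$, $g\in\fB_-$, then involve only the values at finitely many points of $\Omega_0$.
\end{proof}

\subsection{}
With the Lagrange inner product
\[
\la\{f,g\},\{p,q\}\ra=\iu\bigl([g,p]-[f,q]\bigr)
\]
the space $\fB^2$ is a Krein space, and $\la\{f,g\},\{f,g\}\ra=-2\im[g,f]$. So $S$ is symmetric if and only if it is neutral. Put $\hat k(w)x=\{E_w^+x,\,w^*E_w^+x\}$ for $w\in\Omega$, $x\in\cE$. The reproducing property gives
\begin{equation}\label{eqk}
\la\{f,g\},\hat k(z)x\ra=\iu\bigl(g(z)-zf(z),x\bigr),\qquad
\la\hat k(w)x,\hat k(z)y\ra=\bigl(L(z,w)x,y\bigr).
\end{equation}
By the first identity $S^\perp$, which is the adjoint relation of $S$, is the closed span of the vectors $\hat k(w)x$. By the second,
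\begin{equation}\label{eqsq}
\sq_\pm L=\ind_\pm S^\perp .
\end{equation}

\section{Proof of Theorem~\ref{tindex}}\label{s3}

Write $\lambda=a+\iu c$ with $a,c\in\nR$, $c\neq0$. For $u=\{f,g\}\in\fB^2$ put
\[
\pi_\pm u=g-af\mp\iu c\,\cJ f .
\]
The map $u\mapsto\{\pi_+u,\pi_-u\}$ is a bounded bijection of $\fB^2$, and
\[
\|\pi_+u\|^2-\|\pi_-u\|^2=-4c\im[g,f]=2c\la u,u\ra .
\]
So $\pi_+$ and $\pi_-$ are the coordinates of a fundamental decomposition of the Krein space $(\fB^2,2c\la\,\cdot\,,\cdot\,\ra)$. We apply Lemma~\ref{ltwo} in this space to $\cS=S$ and $X=\pi_+|_S$. With $\pm$ denoting the sign of $c$, the definition of $\nu_\pm$ and \eqref{eqsq} give
\begin{equation}\label{eqr}
\nu_\pm=\dim\ker X+r,\qquad \sq_\pm L=\dim\ker X^*+r .
\end{equation}
If $r=\infty$, both sides of the asserted formula are infinite. Let $r<\infty$, so that $X$ has closed range. Since
\[
X\{f,Sf\}=(S-\lambda)f+2\iu c\,f_- ,
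\]
the operator $X$ differs from the injective operator $S-\lambda$ by an operator of finite rank. Hence $\dim\ker X<\infty$, and the two operators are semi-Fredholm with the same index, possibly $-\infty$. This means that $\dim\ker X^*=\dim\ker X+n(\lambda)$. Substitution in \eqref{eqr} proves the theorem. \qed

\section{Proof of Theorem~\ref{top}}\label{s4}

\subsection{}
We make $\cG^2$ a Krein space by setting $\la\phi,\psi\ra=(J\phi,\psi)$, and we combine $M$ and $N$ into one function:
\[
J=\begin{bmatrix}0&-\iu I\\ \iu I&0\end{bmatrix},\qquad P(z)=\bigl[M(z)\ \ N(z)\bigr]:\cG^2\to\cE .
\]
Then $P(w)^+=JP(w)^*$. With $\cM_\lambda=\cran P(\lambda)^+$ we have $\ker P(\lambda)=\cM_\lambda^\perp$, and \eqref{eqNev} and \eqref{eqsa} become
\begin{equation}\label{eqP}
L(z,w)=P(z)P(w)^+\qquad\text{and}\qquad \cM_\alpha^\perp=\cM_{\alpha^*}.
\end{equation}
The second condition is symmetric in $\alpha$ and $\alpha^*$.

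\begin{proof}[Proof of {\rm (b)$\Rightarrow$(a)}]
In this part $\fB$ may be a Krein space.

\medskip\noindent{\bf (i)} Since $S$ is closed and neutral, $\cF=S^\perp/S$ is a Krein space. Let $q:S^\perp\to\cF$ be the quotient map, and define a holomorphic operator function by
\[
P_1(z):\cF\to\cE,\qquad P_1(z)q\{f,g\}=\iu\bigl(g(z)-zf(z)\bigr).
\]
By \eqref{eqk}, $P_1(w)^+x=q\hat k(w)x$ and $P_1(z)P_1(w)^+=L(z,w)$. As $S$ has no eigenvalues, $\hat k(w)x\in S$ only if $E_w^+x=0$. Hence $\ker P_1(w)^+=\ker E_w^+$, and so
\begin{equation}\label{eqrk}
\rank P_1(w)=\rank E_w,\qquad w\in\Omega .
\end{equation}

\medskip\noindent{\bf (ii)} We show that $\ker P_1(\alpha)=\cran P_1(\alpha^*)^+$. The inclusion $\supseteq$ follows from $L(\alpha,\alpha^*)=0$. Let $\{f,g\}\in S^\perp$ and $g(\alpha)=\alpha f(\alpha)$. Since $\alpha$ is a division point, $g-\alpha f=(S-\alpha)h$ for some $h\in\dom S$. With $p=f-h$ we get
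\[
\{f,g\}-\{h,Sh\}=\{p,\alpha p\}\in S^\perp .
\]
Thus $p$ is orthogonal to $\ran(S-\alpha^*)=\ker E_{\alpha^*}$, that is, $p\in\cran E_{\alpha^*}^+$. So $\{p,\alpha p\}$ is a limit of vectors $\hat k(\alpha^*)x$, and $q\{f,g\}\in\cran P_1(\alpha^*)^+$.

\medskip\noindent{\bf (iii)} Being connected and symmetric, $\Omega$ contains a real interval. For real $t\in\Omega$ the subspace $\ran P_1(t)^+$ is neutral and has dimension $\rank E_t$. Hence $\ind_\pm\cF\geq l$. On the other hand, by (ii) and \eqref{eqrk},
\[
\dim\cF=\rank E_\alpha+\rank E_{\alpha^*}\leq2l .
\]
Therefore $\ind_+\cF=\ind_-\cF=l$. Since $\cF$ is separable, it is isomorphic to $\cG^2$ with $\dim\cG=l$. Under this identification $P_1$ satisfies \eqref{eqP}, and it does not depend on $\alpha$.
\end{proof}

\subsection{}
The subspace $\cN$ in the next proof is a boundary relation of the kind introduced in \cite{DHMS}. Such relations are used in \cite{BDHS} to realize generalized Nevanlinna pairs which satisfy an invertibility condition. Here the choice of $\cR_\pm$ takes the place of that condition.

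\begin{proof}[Proof of {\rm (a)$\Rightarrow$(b)}]
Assume \eqref{eqP}. We may suppose that $\im\alpha>0$. Write $\alpha_+=\alpha$, $\alpha_-=\alpha^*$ and $\cM_\pm=\cM_{\alpha_\pm}$.

\medskip\noindent{\bf (i)} The operators $T_\pm=2J\pm I$ are self-adjoint in the Krein space $\cG^2$, and $T_+T_-=3I$. Put $\cR_\pm=T_\pm\cM_\pm$. These subspaces are closed, and $\cM_\pm^\perp=\cM_\mp$ implies $\cR_\pm^\perp=\cR_\mp$. For $m\in\cG^2$,
\begin{equation}\label{eqT}
\la T_\pm m,m\ra=2\|m\|^2\pm\la m,m\ra\geq\|m\|^2,\qquad
\la T_\pm m,T_\pm m\ra=5\la m,m\ra\pm4\|m\|^2 .
\end{equation}
The first relation shows that $\cR_\pm\cap\cM_\pm^\perp=\{0\}$, that is,
\begin{equation}\label{eqinj}
P(\alpha_\pm)\ \text{is injective on}\ \cR_\pm .
\end{equation}
Next,
\[
\pm\la P(\alpha_\pm)^+x,P(\alpha_\pm)^+x\ra=2\im\alpha\,\bigl[E_{\alpha_\pm}^+x,E_{\alpha_\pm}^+x\bigr].
\]
Hence $\ind_\mp\cM_\pm\leq\dim\fB_-<\infty$, and $\pm\la m,m\ra\geq0$ on a closed subspace of finite codimension in $\cM_\pm$. By the second relation in \eqref{eqT}, $\cR_+$ is almost uniformly positive and $\cR_-$ is almost uniformly negative.

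\medskip\noindent{\bf (ii)} Let $\cX$ be the Krein space $\fB^2\times\cG^2$ with the inner product
\[
\la(u,\phi),(v,\psi)\ra=\la u,v\ra-\la\phi,\psi\ra .
\]
Let $\cN$ be the closed span of the vectors $(\hat k(w)x,P(w)^+x)$, $w\in\Omega$, $x\in\cE$. By \eqref{eqk} and \eqref{eqP}, $\cN$ is neutral and
\begin{equation}\label{eqNperp}
\cN^\perp=\bigl\{(\{f,g\},\phi):\ \iu\bigl(g(z)-zf(z)\bigr)=P(z)\phi\ \text{ for all }z\in\Omega\bigr\}.
\end{equation}
Put $\cL_\pm=\{\{f,\alpha_\pm f\}:f\in\fB\}$ and $\cD_\pm=\cL_\pm\times\cR_\pm$. Since $\cL_\pm^\perp=\cL_\mp$, we have $\cD_\pm^\perp=\cD_\mp$. On $\cL_\pm$ the Lagrange inner product equals $\mp2\im\alpha\,[f,f]$. Together with (i) this shows that, in $\cX$, the subspace $\cD_+$ is almost uniformly negative and $\cD_-$ is almost uniformly positive.

If $(\{f,\alpha_\pm f\},\phi)\in\cD_\pm\cap\cN^\perp$, then $\iu(\alpha_\pm-z)f(z)=P(z)\phi$. Taking $z=\alpha_\pm$ and using \eqref{eqinj} we get $\phi=0$, and then $f=0$. Thus $\cD_\pm\cap\cN^\perp=\{0\}$. It follows that $\cN+\cD_\mp$ is dense in $\cX$, and by Lemma~\ref{lclosed}
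\begin{equation}\label{eqsum}
\cX=\cN+\cD_+=\cN+\cD_- .
\end{equation}
Since $\cN\subseteq\cN^\perp$, we obtain $\cN^\perp=\cN+(\cD_+\cap\cN^\perp)=\cN$.

\medskip\noindent{\bf (iii)} By \eqref{eqNperp}, $S\times\{0\}\subseteq\cN^\perp=\cN$. So $S$ is neutral, that is, symmetric. Let $h\in\fB$ and $h(\alpha_\pm)=0$. By \eqref{eqsum},
\[
(\{0,h\},0)=(\{f,g\},\phi)-(\{f,\alpha_\pm f\},\phi)
\]
with $(\{f,g\},\phi)\in\cN$ and $\phi\in\cR_\pm$. Then $h=g-\alpha_\pm f$, and \eqref{eqNperp} gives $P(\alpha_\pm)\phi=\iu h(\alpha_\pm)=0$. By \eqref{eqinj}, $\phi=0$. Hence $g=zf$ and $h=(S-\alpha_\pm)f$. So $\alpha$ and $\alpha^*$ are division points.
\end{proof}

\begin{remark}
If $K(\lambda,\lambda)$ is invertible for $\lambda=\alpha,\alpha^*$, then $P(\lambda)^+L(\lambda,\lambda)^{-1}P(\lambda)$ is the orthogonal projection onto $\cM_\lambda$. By \eqref{eqP} the two projections add up to $I$, so that
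\[
L(z,w)=L(z,\alpha)L(\alpha,\alpha)^{-1}L(\alpha,w)+L(z,\alpha^*)L(\alpha^*,\alpha^*)^{-1}L(\alpha^*,w).
\]
This is the form in which the kernel appears in the earlier characterizations, for instance in \cite{MS}.
\end{remark}

\section{Proof of Theorem~\ref{tmain}}\label{s5}

\subsection{}
We need two more lemmas. The first holds for arbitrary $\cE$.

\begin{lemma}\label{lZ}
Let $L(z,w)=P(z)P(w)^+$ and $\cZ=\bigcap_{z\in\Omega}\ker P(z)$. If $P(\lambda)$ is surjective, then $\dim\ker E_\lambda^+\leq\dim\cZ$. Equality holds if, in addition, $\cM_\lambda^\perp=\cM_{\lambda^*}$.
\end{lemma}

\begin{proof}
The operator $P(\lambda)^+$ is injective and has closed range. The function $E_\lambda^+x=K(\,\cdot\,,\lambda)x$ vanishes if and only if $L(\,\cdot\,,\lambda)x=P(\,\cdot\,)P(\lambda)^+x$ does. So $P(\lambda)^+$ maps $\ker E_\lambda^+$ bijectively onto $\cZ\cap\cM_\lambda$. Under the additional assumption $\cZ\subseteq\ker P(\lambda^*)=\cM_\lambda$.
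\end{proof}

\begin{lemma}\label{ldiv}
Let $\cE=\nC^d$. Assume that $S$ is symmetric and that $n(\lambda_\pm)\leq l$ for some $\lambda_+\in\nC_+$ and $\lambda_-\in\nC_-$. Then $\lambda\in\Omega$ is a division point if and only if $\rank E_\lambda=l$.
\end{lemma}

\begin{proof}
By Theorem~\ref{tindex}, $n(\lambda)$ is constant on $\nC_+$ and on $\nC_-$. By \eqref{eqn} both constants are at least $l$, so $n(\lambda)=l$ for all non-real $\lambda$. For non-real points the lemma now follows from \eqref{eqn}. If $t$ is a real division point, then $\rank E_t=n(t)=l$ by \eqref{eqstab}.

It remains to show that a real point $t$ with $\rank E_t=l$ is a division point. Apply Lemma~\ref{lfund} with $\Omega_0=\Omega\setminus\{t\}$. Choose a $d\times l$ matrix function $\Phi$ with columns in $\fB$ and $\rank\Phi(t)=l$. Choose a closed disc $D=\{|\lambda-t|\leq r\}\subset\Omega$ which contains no $w_j$ and on which some $l\times l$ minor of $\Phi$ has no zeros. For $\lambda\in D$ the columns of $\Phi(\lambda)$ form a basis of $\ran E_\lambda$.

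Let $h\in\fB$ and $h(t)=0$. Then $h(\lambda)=\Phi(\lambda)c(\lambda)$, where $c$ is holomorphic near $D$ and $c(t)=0$. Put
\[
h_\lambda(z)=\frac{h(z)-\Phi(z)c(\lambda)}{z-\lambda},\qquad\lambda\in D .
\]
We must show that $h_t\in\fB$. Below $C$ denotes constants which do not depend on $\lambda$. Every non-real $\lambda\in D$ is a division point, so $h_\lambda\in\dom S$ and $\|(S-\lambda)h_\lambda\|=\|h-\Phi c(\lambda)\|\leq C$. By symmetry,
\[
|\im\lambda|\,\bigl|[h_\lambda,h_\lambda]\bigr|=\bigl|\im[(S-\lambda)h_\lambda,h_\lambda]\bigr|\leq C\|h_\lambda\| .
\]
The values $h_\lambda(w_j)$ are bounded, hence so is $\|(h_\lambda)_-\|$. From $\|h_\lambda\|^2=[h_\lambda,h_\lambda]+2\|(h_\lambda)_-\|^2$ we conclude that
\[
\|h_\lambda\|\leq C/|\im\lambda|,\qquad\lambda\in D\setminus\nR .
\]

Let $g=\sum_iK(\,\cdot\,,v_i)x_i$ be a finite sum with $v_i\in\Omega\setminus D$. The function $\varphi(\lambda)=\sum_i(h_\lambda(v_i),x_i)$ is holomorphic near $D$ and equals $[h_\lambda,g]$ for non-real $\lambda\in D$. On the boundary of $D$ we have $|(\lambda-t)^2-r^2|=2r|\im\lambda|$. The maximum principle, applied to $((\lambda-t)^2-r^2)\varphi(\lambda)$, gives $|\varphi(t)|\leq C\|g\|$ with $C$ independent of $g$. So $g\mapsto\varphi(t)$ is a well defined bounded conjugate linear functional on a subspace of $\fB$, and it has the form $[f,g]$ with $f\in\fB$. Then $f=h_t$ on $\Omega\setminus D$, and hence on $\Omega$.
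\end{proof}

\subsection{}
We can now put the pieces together.

\begin{proof}[Proof of the if statement]
Assume (A) and (B). At a division point $n(\lambda)=\rank E_\lambda\leq l$, and if the point is real, then by \eqref{eqstab} the same bound holds at nearby points of $\nC_+$ and $\nC_-$. So Lemma~\ref{ldiv} applies, and the division points are the points with $\rank E_\lambda=l$. Their complement is discrete, so (b) of Theorem~\ref{top} holds for some $\alpha$. The proof of (b)$\Rightarrow$(a) yields a holomorphic $d\times2l$ matrix function $P_1$ with $L(z,w)=P_1(z)P_1(w)^+$ and \eqref{eqrk}.

Every finitely generated ideal in the ring of holomorphic functions on $\Omega$ is principal \cite[Theorem~15.15]{Ru}. Over such a ring a matrix can be brought to row echelon form by invertible row operations. Indeed, if $a$ and $b$ generate the same ideal as $c=xa+yb\neq0$, then the matrix with rows $(x,y)$ and $(-b/c,a/c)$ has determinant $1$ and maps $(a,b)^\top$ to $(c,0)^\top$. Since the maximal rank of $P_1(z)$ is $l$, we obtain
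\[
P_1(z)=U(z)\begin{bmatrix}M_2(z)&N_2(z)\\0&0\end{bmatrix},
\]
where $U$ is holomorphic and invertible at every point of $\Omega$, and $M_2$, $N_2$ are holomorphic of size $l\times l$. Put
\[
M=U\diag(M_2,0),\qquad N=U\diag(N_2,I_{d-l}).
\]
The added blocks do not contribute to $M(z)N(w)^*-N(z)M(w)^*$, so \eqref{eqNev} holds. By \eqref{eqrk},
\[
\rank\bigl[M(\lambda)\ \ N(\lambda)\bigr]=\rank E_\lambda+d-l ,
\]
which equals $d$ at every division point.
\end{proof}

\begin{proof}[Proof of the only if statement and of the remaining assertions]
Let $M$, $N$ be $d\times d$ matrix functions satisfying \eqref{eqNev}, and \eqref{eqrank} at one point. Then \eqref{eqrank} holds outside a discrete set. Choose a non-real $\alpha$ such that $\rank E_\alpha=l$ and \eqref{eqrank} holds at $\alpha$ and $\alpha^*$. Then \eqref{eqsa} holds, and Theorem~\ref{top} gives (A) and (B).

Lemma~\ref{lZ} with $\lambda=\alpha$ shows that $\dim\cZ=d-l$. If \eqref{eqrank} holds at any point $\lambda$, the same lemma gives $d-\rank E_\lambda\leq d-l$, that is, $\rank E_\lambda=l$. The other assertions were obtained in the proof of the if statement.
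\end{proof}

\section{Proof of Theorem~\ref{tone}}\label{s6}

Let $\nF$ be the field of meromorphic functions of bounded type in $\nC_-$, that is, the quotient field of $H^\infty(\nC_-)$. Let $\Phi$ be any $d\times l$ matrix function whose columns lie in $\fB$ and which has rank $l$ at some point. Its columns are linearly independent over $\nF$. Hence (C) is equivalent to the following statement:
\begin{equation}\label{eqC}
\text{every $f\in\fB$ has the form $f=\Phi c$ on $\nC_-$ with $c\in\nF^l$.}
\end{equation}

\subsection{}
The last step of the following proof adapts the argument of Douglas, Shapiro and Shields \cite{DSS} that a function with a pseudocontinuation of bounded type is not cyclic for the backward shift.

\begin{proof}[Proof of the if statement]
Let $\alpha\in\nC_+$ be a division point, so that $n(\alpha)\leq l$. By Lemma~\ref{ldiv} and Theorem~\ref{tmain} it suffices to prove that $n(\alpha^*)\leq n(\alpha)$. Suppose that $n(\alpha^*)>n(\alpha)$.

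\medskip\noindent{\bf (i)} Apply Lemma~\ref{lfund} with $w_j\neq\alpha$. Then $\fB_0$ is a Hilbert space of finite codimension in $\fB$. Its multiplication operator $S_0$ is the restriction of $S$ to $\dom S\cap\fB_0$. It is closed and symmetric, and $\alpha$ is a division point of $\fB_0$. Let $n_0(\lambda)$ be the codimension of $\ran(S_0-\lambda)$ in $\fB_0$. Computing the codimension of this range in $\fB$ in two ways, we find
\[
n_0(\lambda)+\dim(\fB/\fB_0)=n(\lambda)+\dim(\dom S/\dom S_0).
\]
Both quotients are finite dimensional. Hence $n_0(\alpha^*)>n_0(\alpha)=:m$, and $m$ is finite.

\medskip\noindent{\bf (ii)} Put $b(z)=(z-\alpha^*)/(z-\alpha)$. Multiplication by $b$ is the Cayley transform of $S_0$. It maps $\fB_0\cap\ker E_\alpha$ isometrically onto $\ran(S_0-\alpha^*)$. By (i) it extends to an isometry $V$ which is defined on all of $\fB_0$ and is not onto $\fB_0$. Let $e\in\fB_0$ be a unit vector orthogonal to $\ran V$. The vectors $V^je$, $j\geq0$, are orthonormal.

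Let $k_1,\ldots,k_m$ be an orthonormal basis of the orthogonal complement of $\fB_0\cap\ker E_\alpha$ in $\fB_0$. Let $\gamma(f)\in\nC^m$ have the entries $(f,k_i)$, and let $F$ be the $d\times m$ matrix function with columns $Vk_i-bk_i$. Then
\[
(Vf)(z)-b(z)f(z)=F(z)\gamma(f),\qquad f\in\fB_0,\ z\neq\alpha .
\]
For $z\in\nC_+\setminus\{\alpha\}$ we have $|b(z)|>1$. Replacing $f$ by $(V-b(z))^{-1}f$ we get
\begin{equation}\label{eqexp}
f(z)=-F(z)\sum_{j\geq0}b(z)^{-j-1}\gamma(V^jf),\qquad f\in\fB_0,\ z\in\nC_+\setminus\{\alpha\}.
\end{equation}
In particular $m\geq1$, because $e\neq0$.

\medskip\noindent{\bf (iii)} By Bessel's inequality the sequence $\epsilon_j=\gamma(V^je)$ is square summable. Put $\epsilon(z)=-\sum_j b(z)^{-j-1}\epsilon_j$, so that $e=F\epsilon$ on $\nC_+$. The vectors $k_i(\alpha)$ are linearly independent, so the residue of $F$ at $\alpha$ has rank $m$. Hence some $m\times m$ minor of $F$ is not identically zero. By Cramer's rule $\epsilon$ extends to a meromorphic function on $\nC$, and $e=F\epsilon$ persists. By \eqref{eqC}, on $\nC_-$ we have $e=\Phi e'$ and $F=\Phi F'$, where $e'$ and $F'$ have entries in $\nF$. Then $F'\epsilon=e'$ and $F'$ has rank $m$ over $\nF$. Therefore $\epsilon\in\nF^m$.

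Pass to the variable $\zeta=b(z)$, in which $\nC_-$ becomes the unit disc. There is a nonzero bounded holomorphic function $\psi(\zeta)=\sum_j\psi_j\zeta^j$ on the disc such that $\psi\epsilon$ is bounded there. The function $\epsilon$ is meromorphic across the unit circle, except possibly at $\zeta=1$. So its boundary values from the inside agree almost everywhere with those from the outside, that is, with the $L^2$ function $-\sum_j\epsilon_j\zeta^{-j-1}$. The Fourier coefficients of $\psi\epsilon$ with negative index vanish:
\[
\sum_{j\geq0}\psi_j\epsilon_{j+k}=0,\qquad k\geq0 .
\]
Thus the nonzero vector $f=\sum_j\psi_jV^je\in\fB_0$ satisfies $\gamma(V^kf)=0$ for all $k\geq0$. By \eqref{eqexp} it vanishes on $\nC_+$, hence identically. This is a contradiction.
\end{proof}

\subsection{}
The converse comes from a similar expansion at a point of $\nC_-$.

\begin{proof}[Proof of the only if statement]
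By Theorem~\ref{tmain} there is a division point $\beta\in\nC_-$ with $\rank\Phi(\beta)=l$. Define $\gamma:\fB\to\nC^l$ by $f(\beta)=\Phi(\beta)\gamma(f)$. Put $a(z)=(z-\beta)/(z-\beta^*)$ and $Tf=(f-\Phi\gamma(f))/a$. By the closed graph theorem $T$ is a bounded operator in $\fB$. From $f-aTf=\Phi\gamma(f)$ we obtain
\begin{equation}\label{eqres}
f(z)=\Phi(z)\gamma\bigl((I-a(z)T)^{-1}f\bigr)\qquad\text{for $z$ near $\beta$.}
\end{equation}

Apply Lemma~\ref{lfund} with $w_j\neq\beta$. Since $S$ is symmetric, $T$ maps $\fB_0\cap\ker E_\beta$ isometrically into $\fB_0\subseteq\fB_+$. This subspace has finite codimension. Hence $T=T_0+XY$, where $T_0$ is a contraction for the Hilbert norm and $Y:\fB\to\nC^s$, $X:\nC^s\to\fB$ are bounded, $s<\infty$.

Put $R(\zeta)=(I-\zeta T_0)^{-1}$, $|\zeta|<1$. Since $\re(R(\zeta)f,f)\geq0$, polarization shows that all functions $(R(\zeta)f,g)$ are of bounded type in the disc. For small $\zeta$,
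\[
(I-\zeta T)^{-1}=R(\zeta)+\zeta R(\zeta)X\bigl(I_s-\zeta YR(\zeta)X\bigr)^{-1}YR(\zeta).
\]
So $\gamma((I-\zeta T)^{-1}f)$ extends to a meromorphic function of bounded type in the disc. As $a$ maps $\nC_-$ conformally onto the disc, \eqref{eqres} implies \eqref{eqC}.
\end{proof}

\section{Corollaries and examples}\label{s7}

The first corollary, together with Theorem~\ref{tmain}, contains \cite[Theorem~1.1]{CD}. It also covers the spaces for which the conditions of that theorem fail.

\begin{corollary}\label{cpol}
Let $\cE=\nC^d$. The least $m$ for which \eqref{eqNev} holds with holomorphic $d\times m$ matrix functions $M$ and $N$, no rank condition being imposed, is
\[
\max\{n(\iu)+\nu_+,\ n(-\iu)+\nu_-\}.
\]
No such pair exists if this number is infinite. If $\fB$ consists of polynomials, then this number equals $\codim\dom S+\max\{\nu_+,\nu_-\}$, the existence of one division point implies {\rm (B)}, and the pairs here and in Theorem~{\rm\ref{tmain}} can be chosen to be polynomials.
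\end{corollary}

\begin{proof}
By Theorem~\ref{tindex} the number in question is $m_0=\max\{\sq_+L,\sq_-L\}$. A pair with $m$ columns gives $\sq_\pm L\leq m$. If $m_0<\infty$, the span of the functions $L(\,\cdot\,,w)x$ is a finite dimensional Pontryagin space with kernel $L$. An orthonormal basis of it, padded with zero columns, gives $d\times m_0$ matrix functions $X_\pm$ such that $L(z,w)=X_+(z)X_+(w)^*-X_-(z)X_-(w)^*$. Take $M=(X_++X_-)/\sqrt2$ and $N=-\iu(X_+-X_-)/\sqrt2$.

If $\fB$ consists of polynomials, it is finite dimensional by Baire's theorem, and $n(\lambda)=\codim\dom S$ for all $\lambda$. If there is a division point, this constant is at most $l$, and by \eqref{eqn} every $\lambda$ with $\rank E_\lambda=l$ is a division point. The functions $X_\pm$ and $P_1$ are polynomials, and the row reduction in Section~\ref{s5} can be carried out over $\nC[z]$.
\end{proof}

Generalized Nevanlinna pairs are often given only on $\nC\setminus\nR$, with the poles removed. On such sets one more condition appears.

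\begin{corollary}
Let $\cE=\nC^d$, let $\Omega$ be a symmetric open set, not necessarily connected, and let $\alpha\in\Omega\setminus\nR$. There are holomorphic $d\times d$ matrix functions satisfying \eqref{eqNev}, and \eqref{eqrank} at $\alpha$ and $\alpha^*$, if and only if $S$ is symmetric, $\alpha$ and $\alpha^*$ are division points, and $\rank E_\alpha=\rank E_{\alpha^*}$.
\end{corollary}

\begin{proof}
Connectedness was not used in Section~\ref{s3} or in Lemma~\ref{lZ}. In Section~\ref{s4} it was used only in step (iii) of (b)$\Rightarrow$(a). So necessity follows from (a)$\Rightarrow$(b) and Lemma~\ref{lZ}. Conversely, let $s$ be the common rank. By \eqref{eqsq} and Theorem~\ref{tindex}, $\ind_\pm\cF=s$, so we may write $P_1=[M_1\ N_1]$ with $d\times s$ blocks. By \eqref{eqrk} and linear interpolation there is a $d\times(d-s)$ matrix polynomial $W$ such that $[P_1\ W]$ has rank $d$ at $\alpha$ and $\alpha^*$. Take $M=[M_1\ 0]$ and $N=[N_1\ W]$.
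\end{proof}

For a sequence $1\leq t_1<t_2<\cdots$ with $\sum t_j^{-2}<\infty$ put
\[
G(z)=\prod_{j\geq1}\bigl(1+z^2/t_j^2\bigr).
\]

\begin{corollary}\label{cgrowth}
Consider the reproducing kernel Pontryagin spaces of entire $d\times1$ vector functions whose elements all satisfy $\|f(z)\|\leq C_f\,G(|z|)$. Symmetry of $S$ and the existence of one division point force a Nevanlinna kernel in every such space if and only if $\sum1/t_j<\infty$.
\end{corollary}

\begin{proof}
We have $\int_0^\infty r^{-2}\log G(r)\,dr=\pi\sum1/t_j$. If this is finite, the entries of every $f\in\fB$ are of exponential type and have a convergent logarithmic integral on $\nR$. By Krein's theorem \cite[Lecture~16]{Le} they are then of bounded type in both half-planes. Cramer's rule gives \eqref{eqC} and its analogue for $\nC_+$. So Theorem~\ref{tone} applies if the division point is non-real, and Theorem~\ref{tmain} applies if it is real. If the sum diverges, use the next example, with $d-1$ zero entries appended.
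\end{proof}

\begin{example}\label{exone}
Let $\sum1/t_j=\infty$. For instance, $t_j=j\log(j+2)$ gives a function $G$ of minimal exponential type. The points $\lambda_j=-\iu t_j$ violate the Blaschke condition in $\nC_-$. For $g\in H^2(\nC_-)$ define the entire function
\[
f_g(z)=G(z)\sum_{j\geq1}2^{-j}\frac{g(\lambda_j)}{z-\lambda_j}.
\]
Since $|g(\lambda_j)|\leq C\|g\|$ and $|G(z)/(z-\lambda_j)|\leq2G(|z|)$, we have $|f_g(z)|\leq2C\|g\|G(|z|)$. Moreover, $f_g(\lambda_j)=2^{-j}G'(\lambda_j)g(\lambda_j)$ and $G'(\lambda_j)\neq0$, so $g\mapsto f_g$ is injective. With the norm $\|f_g\|=\|g\|$ the functions $f_g$ form a reproducing kernel Hilbert space $\fB$.

If $f_h=(z-\beta)f_g$ with $\beta\in\nC$, then $h-(z-\beta)g$ is of bounded type and vanishes at every $\lambda_j$. Hence
\begin{equation}\label{eqhg}
h=(z-\beta)g .
\end{equation}
For $\beta=0$ this shows that $(Sf_g,f_g)=\int_\nR x|g(x)|^2dx$ is real. So $S$ is symmetric.

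Let $\alpha\in\nC_+$, $G(\alpha)\neq0$ and $f_h(\alpha)=0$. Then $g=h/(z-\alpha)\in H^2(\nC_-)$ and
\[
(z-\alpha)f_g(z)=G(z)\sum_{j\geq1}2^{-j}h(\lambda_j)\Bigl(\frac1{z-\lambda_j}-\frac1{\alpha-\lambda_j}\Bigr)=f_h(z).
\]
So every such $\alpha$ is a division point.

Suppose that $\beta\in\nC_-$, $G(\beta)\neq0$, is a division point. By \eqref{eqhg}, $f_h(\beta)=0$ implies $h(\beta)=0$. So $h(\beta)=cf_h(\beta)$ for all $h$ and some constant $c$. Taking $h(z)=1/(z-\mu)$ we get
\[
\frac1{\beta-\mu}=c\,G(\beta)\sum_{j\geq1}\frac{2^{-j}}{(\beta-\lambda_j)(\lambda_j-\mu)},\qquad\mu\in\nC_+ .
\]
Both sides are meromorphic functions of $\mu\in\nC$, and only the left side has a pole at $\beta$. This is impossible. By Theorem~\ref{tmain} a space with a Nevanlinna kernel has division points outside a discrete set. Hence the kernel of $\fB$ is not a Nevanlinna kernel. \hfill$\square$
\end{example}

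\begin{example}\label{exop}
Let $\dim\cE=\infty$. For {\em every} $\fB$ the functions $M(z)=[zE_z\ \ I]$ and $N(z)=[E_z\cJ\ \ 0]$, acting on $\fB\oplus\cE\cong\cE$, satisfy \eqref{eqNev}, and $[M(z)\ N(z)]$ is surjective for all $z$. So surjectivity alone says nothing about $\fB$.

Now let $V$ be the unilateral shift in $\cE=\ell^2$, and put $F(z)=(z+\iu)I+(z-\iu)V$. This operator is injective for all $z$. It is invertible for $z\in\nC_+$, and for $z\in\nC_-$ its range is closed of codimension one. Let $\fB=\{F(\,\cdot\,)x:x\in\ell^2\}$ with the norm $\|x\|$. Then $\dom S=\{0\}$ and $\ker E_\lambda=\{0\}$ for all $\lambda$, so (b) of Theorem~\ref{top} holds for every $\alpha\in\nC_+$. But $\dim\ker E_\alpha^+=0$ and $\dim\ker E_{\alpha^*}^+=1$. By Lemma~\ref{lZ}, no pair satisfying \eqref{eqNev} and \eqref{eqsa} has $P(\alpha)$ and $P(\alpha^*)$ both surjective. \hfill$\square$
\end{example}

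\begin{example}\label{exkrein}
We construct a Krein space of entire functions which has a Nevanlinna kernel and no division point. For $x=(a_j,b_j)_{j\geq1}\in\ell^2(\nC^2)$ put
\begin{gather*}
p_j=a_j\cosh j+b_j\sinh j,\qquad q_j=a_j\sinh j+b_j\cosh j,\\
f_x(z)=\sin\pi z\sum_{j\geq1}e^{-2j}\Bigl(\frac{p_j}{z-j}+\frac{q_j}{z+j}\Bigr).
\end{gather*}
The values $f_x(\pm j)$ determine $x$. With $[f_x,f_x]=\sum_j(|a_j|^2-|b_j|^2)$ the functions $f_x$ form a Krein space with continuous evaluations. Since $\cosh^2j-\sinh^2j=1$, its kernel is
\[
K(z,w)=\sin\pi z\,(\sin\pi w)^*\sum_{j\geq1}e^{-4j}\Bigl(\frac1{(z-j)(w^*-j)}-\frac1{(z+j)(w^*+j)}\Bigr).
\]
It satisfies \eqref{eqNev} with the entire functions
\[
N(z)=\sin\pi z,\qquad M(z)=N(z)\sum_{j\geq1}e^{-4j}\Bigl(\frac1{j-z}+\frac1{j+z}\Bigr),
\]
and \eqref{eqsa} holds for every non-real $\alpha$.

If $\alpha\in\nC$ were a division point, $(S-\alpha)^{-1}$ would be bounded on $\ker E_\alpha$ by the closed graph theorem. For $k>|\alpha|$ choose $x$ with $a_j=b_j=\xi_j$, where $\xi_j=0$ for $j\neq k,k+1$, $|\xi_k|^2+|\xi_{k+1}|^2=1$ and $f_x(\alpha)=0$. Let $f_x=(z-\alpha)f_y$ with $y=(a_j',b_j')$. Comparing the values at $\pm j$ and using $p_j-q_j=e^{-j}(a_j-b_j)$ for $y$, we find
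\[
a_j'-b_j'=\frac{2je^{2j}}{j^2-\alpha^2}\,\xi_j,\qquad j=k,k+1 .
\]
So $\|y\|\to\infty$ as $k\to\infty$, while $\|x\|=\sqrt2$. This contradiction shows that the only if statement of Theorem~\ref{tmain} and the implication (a)$\Rightarrow$(b) of Theorem~\ref{top} fail for Krein spaces. \hfill$\square$
\end{example}

\end{document}
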